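\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Derived versus tilting-cotilting equivalence]{When derived equivalent gentle algebras are tilting-cotilting equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the surfaces on which derived equivalence and tilting-cotilting equivalence of gentle algebras agree: they are the spheres with any number of holes and the tori with at most two. We also show that one derived class can split into exponentially many tilting-cotilting classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tilting and cotilting modules are the classical source of derived equivalences \cite{Hap}. When can two derived equivalent algebras be joined by a chain of such modules? Gentle algebras are a good test case, because their derived classification is known \cite{APS,LP}. A gentle algebra comes with a surface of genus $g$ with $f$ holes (boundary components and punctures), and its quiver has $\kappa=|Q_1|-|Q_0|+1=2g+f-1$ cycles.

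The two notions agree for $\kappa\le2$; see \cite{AH,AS,AA,BM,Bob}. Ni \cite{Ni} showed that they differ in general, by examples of genus at least two. Chang and Tang \cite{CT} recovered this using global dimensions, and found derived classes with $2g+1$ simple modules which contain at least $g+1$ tilting-cotilting classes. These results leave open the case of three cycles, and more generally genus zero and one. Our first theorem decides the question for every surface.

\begin{theorem}\label{thm A}
Let $g\ge0$ and $f\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] Any two derived equivalent gentle algebras of genus $g$ with $f$ holes are tilting-cotilting equivalent.
\item[(b)] Either $g=0$, or $g=1$ and $f\le2$.
\end{enumerate}
If \textup{(b)} fails, there is a counterexample of finite global dimension. In particular, the two notions agree for gentle algebras with at most three cycles, and for no larger number of cycles.
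\end{theorem}

The counterexamples belong to a family of \emph{necklace algebras} $N(n_1,\dots,n_m)$, indexed by cyclic sequences of positive integers. Our second theorem shows that this family also replaces the linear lower bound of \cite{CT} by an exponential one.

\begin{theorem}\label{thm B}
Every necklace algebra is tilting-cotilting unique. For every $n\ge6$, some derived class of gentle algebras of finite global dimension with $n$ simple modules contains at least
\[\frac{2^{n-6}}{n\,e^{4n^{2/3}}}=2^{\,n-O(n^{2/3})}\]
tilting-cotilting classes.
\end{theorem}

The proof of uniqueness adapts Ni's idea of using an involution which fixes every summand of a tilting module. Here the involution is not an automorphism of the algebra, but is defined separately on each block of the necklace. The positive half of Theorem \ref{thm A} has three steps. First we show that attaching a leaf to a ribbon graph is well defined on tilting-cotilting classes. Then we determine the classes in which no leaf can be created. Finally we compare these classes after leaves are attached. The proof does not use the classification of two-cycle algebras, though a related use of one-point coextensions appears in \cite{Bob}.

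Section 2 recalls the geometric model. Sections 3 and 4 prove Theorem \ref{thm B} and construct the counterexamples. Section 5 sets up the reductions, which are applied to genus zero in Section 6 and to genus one in Section 7.

\subsection{Notations and conventions}
Algebras are basic, connected and finite-dimensional over an algebraically closed field. We use right modules and compose arrows from left to right. Tilting and cotilting modules are basic and classical \cite[Chapter VI]{ASS}. An algebra is \emph{tilting-cotilting unique} if it is isomorphic to the endomorphism algebra of each of its tilting and cotilting modules. In a sequence, $1^t$ stands for $t$ entries equal to $1$, and similarly for $2^t$.

\section{The algebras \texorpdfstring{$A_\Gamma$}{A}}

A \emph{system} $\Gamma$ is a finite family of nonempty words in which every letter occurs exactly twice. We view the words as vertices and the letters as edges of a graph, which is required to be connected. Let $m$ and $n$ be the numbers of words and letters. If $h$ is an occurrence of a letter, $\bar h$ is the other one. A \emph{leaf} is a word of length one.

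The quiver of $A_\Gamma$ has the letters as vertices and an arrow for each pair of consecutive occurrences. A product of two arrows is nonzero exactly when they are consecutive in a word. Every gentle algebra arises in this way, $\Gamma$ being its marked ribbon graph \cite{Sch,OPS}. Reversing all words gives the opposite algebra, and ``dual'' refers to this reversal. We write $\Lambda_s$ for the system of two equal words with $s$ distinct letters; these give the algebras $\Lambda$ of \cite{Ni}.

\subsection{Faces and derived invariants}
A word of length $r$ has $r+1$ \emph{gaps}, including an initial and a final one. From the gap in front of $h$ we \emph{step} to the gap behind $\bar h$. The steps form closed walks, called \emph{punctures}, and walks from the initial gap of a word $u$ to the final gap of a word $v$, called \emph{threads} beginning at $u$ and ending at $v$. A thread is \emph{long} if it has at least three steps. The algebra has finite global dimension exactly when there is no puncture \cite{OPS}.

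Joining the thread ending at each word to the thread beginning there, we obtain cycles of threads. These cycles and the punctures are the \emph{faces}. A word lies \emph{in} the face of its two threads. A face with $\mu$ threads and $k$ steps has \emph{type} $(\mu,k)$, \emph{length} $k$ and \emph{order} $k-2\mu-2$. If there are $f$ faces, then
\begin{equation}\label{eq:euler}
\kappa=n-m+1=2g+f-1,\qquad\sum_{\text{faces}}(k-2\mu-2)=4g-4.
\end{equation}
A face of type $(0,2)$ is a \emph{digon}, a face with $k=\mu$ is \emph{pure}, and the word in a face of type $(1,2)$ is \emph{cyclic}.

A reduced closed walk in the graph enters a word at one occurrence and leaves it at another. Count $+1$ if the second is later than the first and $-1$ otherwise. Up to sign, the sum is the winding number of \cite{APS}. If $g=1$, let $\rho$ be the greatest common divisor of the orders of the faces and of the winding numbers of two simple closed curves meeting once. We use the following part of \cite[Theorem 7.4]{APS}.

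\begin{proposition}\label{prop:APS}
The genus, the multiset of face types and, in genus one, the number $\rho$ are derived invariants. Two systems for which these data agree have derived equivalent algebras if $g\le1$, or if $g\ge2$ and neither graph is bipartite.
\end{proposition}

\subsection{Tilting modules}
For each word $v$ take a polygon $D_v$ whose sides are the occurrences in $v$, in order, followed by a boundary side with a marked point. Gluing the two sides labelled $e$ gives an arc $e^*$. The holes of the resulting surface are the faces.

An arc between marked points is cut by the arcs $e^*$ into two \emph{ends} and some \emph{chords}. It is a \emph{zigzag} if its crossings carry signs such that each chord joins a positive crossing on an earlier side to a negative crossing on a later side. An end has the sign of its crossing. A zigzag defines a two-term complex: a crossing of $e^*$ gives the projective $P_e$, in degree $0$ if it is positive and in degree $-1$ otherwise, and the chords give the differential. The following is the two-term case of \cite{OPS} and \cite[Sections 5 and 6]{APS}.

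\begin{proposition}\label{prop:model}
Distinct zigzags without interior crossings, whose ends at each marked point have the same sign, define a complex without self-extensions in nonzero degrees. The basic two-term tilting complexes are given exactly by such collections of $n$ zigzags. Listing the ends at each marked point in order gives a system $\Gamma'$, and the endomorphism algebra is $A_{\Gamma'}$. The faces of $\Gamma'$ are the same holes, with the same types.
\end{proposition}

In such a collection each $e^*$ is crossed with one sign only, and the vectors of signed crossing numbers of the $n$ arcs are linearly independent \cite[Proposition 2.5, Theorem 5.1]{AIR}.

\begin{lemma}\label{lem:module}
The differential of a zigzag is injective if and only if the zigzag has a positive crossing and each negative end lies on the last side of its polygon.
\end{lemma}
\begin{proof}
On the summand $P_e$ of a negative crossing, the differential multiplies by the paths of the adjacent chords. The trivial path survives if there is such a chord. A nontrivial path from $e$ runs along a word, and survives exactly when the crossing has a chord in the polygon of that word. Nothing cancels, because the two chords at a positive crossing give paths with different first arrows.
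\end{proof}

We call $\Gamma'$ a \emph{tilt} of $\Gamma$ if it comes from a tilting module. Let $\sim$ be the equivalence relation generated by tilts on systems with labelled faces, and call its classes simply \emph{classes}. Equivalent systems have tilting-cotilting equivalent algebras.

\section{Tilting-cotilting uniqueness}

Let $B_1,\dots,B_m$ be words of lengths $n_1,\dots,n_m$ with all letters distinct, called \emph{blocks}. The \emph{necklace} $N(n_1,\dots,n_m)$ is the system
\[v_1=B_1B_2,\quad v_2=B_2B_3,\quad\dots,\quad v_m=B_mB_1,\]
and we use the same symbol for its algebra. Its quiver is an oriented cycle, with double arrows inside the blocks and single arrows between them. So the algebra determines $(n_1,\dots,n_m)$ up to rotation. For example, the algebra $\Lambda'$ of \cite[Section 4]{Ni} is $N(4,n-4)$.

\begin{theorem}\label{thm:unique}
Every necklace algebra is tilting-cotilting unique.
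\end{theorem}

The opposite of a necklace is a necklace, so it suffices to consider a tilting module. We fix its zigzags.

\subsection{The chords}
\begin{lemma}\label{lem:chords}
Every chord stays within one copy of a block, and the two copies of a block carry the same pattern of chords and ends.
\end{lemma}
\begin{proof}
Reading the crossings along either copy of $B_j$ gives the same sequence $\Sigma_j$ of signs. Regard $+$ as an opening and $-$ as a closing bracket. Chords do not cross and enclose no end, so each chord joins two matching brackets.

One copy of $B_j$ is a proper prefix of its word, so it carries no negative end by Lemma \ref{lem:module}. Hence every closing bracket of $\Sigma_j$ is matched within $\Sigma_j$. In either copy, a matching pair not joined by a chord would give ends of opposite signs at one marked point. So in both copies the chords are exactly the matching pairs of $\Sigma_j$.
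\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
\begin{proof}
By Lemma \ref{lem:chords}, each zigzag crosses the arcs of only one block. By linear independence, exactly $n_j$ zigzags belong to $B_j$.

Exchange the two copies of $B_j$. This preserves chords and ends. It also preserves the gluing, which identifies the $t$-th crossing on a side with the $t$-th crossing from the end on the other side. So it permutes the zigzags of $B_j$, preserving crossing numbers. By linear independence it fixes each of them. It moves every end to the other copy, so it exchanges the two ends of each zigzag.

Thus each zigzag of $B_j$ has one end in each copy, and the ends appear in the same order $B_j'$ in both. The new words are $B_j'B_{j+1}'$, with $|B_j'|=n_j$.
\end{proof}

\section{Non-derived uniqueness}

\begin{theorem}\label{thm:negative}
Let $g\ge2$ and $f\ge1$, or $g=1$ and $f\ge3$. There are two derived equivalent, non-isomorphic necklace algebras of finite global dimension, of genus $g$ with $f$ holes.
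\end{theorem}

\subsection{The faces of a necklace}
\begin{lemma}\label{lem:faces}
If all $n_j$ are odd, the necklace has two faces, of types $(m,n)$ and $(0,n)$. Otherwise its faces correspond to the pairs of cyclically successive even blocks. If these have lengths $r,r'$ and are separated by odd blocks of lengths $r_1,\dots,r_t$, the face has type
\[\big(t+1,\ r+r'+2(r_1+\dots+r_t)\big).\]
In this case $g=1+\sum_j\lfloor(n_j-1)/2\rfloor$, and if $g=1$ then $\rho=m$.
\end{lemma}
\begin{proof}
Call the gap between $B_j$ and $B_{j+1}$ the \emph{middle} gap of $v_j$. From the initial gap of $v_j$, a walk of $n_j$ steps leads to the final gap of $v_{j-1}$ if $n_j$ is odd, and to the middle gap of $v_j$ if $n_j$ is even. From the middle gap of $v_{j-1}$, such a walk leads to the middle gap of $v_j$ if $n_j$ is odd, and to the final gap of $v_{j-1}$ if $n_j$ is even. This gives the faces, and \eqref{eq:euler} gives the genus.

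If there is an even block and $g=1$, all blocks have length at most two and all orders are zero. The curve formed by a block of length two has winding number $0$. A curve going once around the necklace meets it once and has winding number $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
For $g\ge2$ choose $t\in\{1,2\}$ such that $m=f+t+1$ is odd, and take
\[N(2^f,\,2g-1,\,1^t)\quad\text{and}\quad N(2^f,\,1^t,\,2g-1).\]
Their graphs are not bipartite, since $m$ is odd. For $g=1$ and $f\ge3$ take
\[N(2^{f-1},1,2,1,1)\quad\text{and}\quad N(2^{f-1},1,1,2,1).\]
In both cases the two sequences are not rotations of each other. Lemma \ref{lem:faces} shows that there are no punctures and that the data of Proposition \ref{prop:APS} agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm B}}
\begin{proof}
The first assertion is Theorem \ref{thm:unique}. There are $2^{n-6}$ sequences with sum $n$, with $n_1=4$ and with $m$ odd. They give at least $2^{n-6}/n$ non-isomorphic algebras, no two of which are tilting-cotilting equivalent. All have genus at least two, no punctures and a non-bipartite graph. So their derived classes are determined by their multisets of types $(\mu,k)$, where $1\le\mu\le k$ and $\sum k=2n$.

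The number of such multisets is the coefficient of $x^{2n}$ in $\prod_k(1-x^k)^{-k}$. At $x=e^{-t}$ the logarithm of this product is
\[\sum_{j\ge1}\frac{e^{-jt}}{j(1-e^{-jt})^2}\le\sum_{j\ge1}\frac1{j^3t^2}<\frac2{t^2}.\]
Taking $t=n^{-1/3}$, we see that the coefficient is at most $e^{4n^{2/3}}$. The pigeonhole principle completes the proof.
\end{proof}

\section{Moves and reductions}

\subsection{Flips and slides}
Let $I$ be a set of letters, none of which begins a word. Each maximal factor with letters in $I$ is preceded by some occurrence $h$. The \emph{backward flip} of $I$ moves each such factor directly in front of the corresponding $\bar h$. Thus each factor moves back one step along the threads and punctures of $\Gamma\setminus I$. Flips of single letters are the generalized APR reflections used in \cite{AA,BM}, and general flips are a version of the generalized Kauer moves of \cite{Sot}.

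A word $y$ is \emph{pendant} if it is a factor of another word. Leaves are pendant. If this factor is preceded by $h$, the \emph{backward slide} of $y$ moves the factor in front of $\bar h$ and leaves $y$ unchanged. \emph{Forward} flips and slides are the inverses, and also the duals, of these moves. Hence every argument with flips and slides has a dual.

\begin{lemma}\label{lem:moves}
Backward flips and slides are tilts. Flips, and slides of words of length two, preserve the length, beginning and end of every thread.
\end{lemma}
\begin{proof}
Keep the arc of $P_e$ for each letter $e$ which is not moved. For a flip, replace each $e\in I$ by the zigzag $d^+e^-d'^+$, where $d,d'$ are the nearest letters outside $I$ in front of the two occurrences of $e$. Draw the chords leaving one side nested.

For the slide of $y=b_1\cdots b_s$, hanging in the word $u$, use the zigzags
\[b_s^-h^+\quad\text{and}\quad b_s^-b_i^+b_s^-h^+\quad(i=1,\dots,s-1),\]
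starting in $D_y$. In both $D_y$ and $D_u$, the first $s-1$ crossings on the side $b_s$ are joined to $b_{s-1},\dots,b_1$. The other $s$ crossings are ends in $D_y$, and are joined to $h$ in $D_u$. At both marked points the ends arrive in the order in which we listed the arcs.

In each case the arcs are disjoint and list the asserted words. They define a tilting module by Proposition \ref{prop:model} and Lemma \ref{lem:module}.

Write a thread as $s_1R_1\cdots s_tR_t$, where the $s_i$ are steps along letters outside $I$ and the $R_i$ are possibly empty sequences of steps along letters of $I$. After the flip it reads $R_1s_1'\cdots R_ts_t'$, with the same beginning and end. Finally, a pendant word of length two adds two steps to the thread in which it hangs, wherever it is placed.
\end{proof}

\subsection{Doubling and attaching}
To \emph{double} an occurrence $h$ is to replace $h$ by $xh$ and $\bar h$ by $\bar hx$, with a new letter $x$. This creates a digon. If we also cut the word in two between $x$ and $h$, we get instead a thread of length two between distinct words. If we read the word cyclically and cut it open there, we get a cyclic word. Conversely, all digons and all threads of length two arise in these ways.

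\begin{lemma}\label{lem:double}
\begin{enumerate}
\item All doublings of a system are equivalent.
\item If a face has a thread of length two between distinct words, flips create a leaf in that face.
\item In a cyclic word, flips move the doubling to any occurrence.
\item All ways of attaching a leaf in a given face are equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
In each of the three constructions, flipping $x$ backward moves the doubling from $h$ to its predecessor. This proves (1) and (3). It also proves (2), since doubling and cutting at the first occurrence of a word produces a leaf.

Slides move a leaf through all gaps of a thread or puncture. Doubling and cutting at the first occurrence of a word $w$ gives a leaf hanging in the thread beginning at $w$. Doing so at the last occurrence gives a leaf hanging in the thread ending at $w$. These two systems are related by flips, which proves (4).
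\end{proof}

\begin{lemma}\label{lem:lift}
The following operations are well defined on classes:
\begin{enumerate}
\item attaching a leaf in a given face;
\item doubling;
\item splitting a given puncture, by a new letter, into two punctures of given lengths.
\end{enumerate}
\end{lemma}
\begin{proof}
For a fixed system $\Gamma_0$ all results of the operation are equivalent, by Lemma \ref{lem:double} in the first two cases and by flipping the new letter $x$ in the third. Let $\Gamma_0'$ be a tilt of $\Gamma_0$. We may assume $\Gamma_0\ne\Lambda_1$, since this system has no other tilt. Then we can choose the result $\Gamma$ so that $x$ is not last in any old word.

The zigzags of $\Gamma_0'$ are also zigzags for $\Gamma$. They do not cross $x^*$, and their negative ends still lie on last sides. So they form a partial tilting module with one summand missing. Bongartz's lemma \cite[VI.2.4]{ASS} supplies this summand $x'$. We obtain a tilt $\Gamma'$ of $\Gamma$ with $\Gamma'\setminus x'=\Gamma_0'$.

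In case (1), $x'$ is the only arc reaching the new marked point, so it gives a leaf in the same face. In the other cases $x'$ separates the two holes joined by $x^*$, and their types are unchanged. Thus $\Gamma'$ arises from $\Gamma_0'$ by the same operation.
\end{proof}

\subsection{Minimal words}
Fix a word $v$. A letter is \emph{foreign} if it does not occur in $v$. A \emph{run} is a maximal factor without foreign letters in a word other than $v$. A \emph{satellite} of $v$ is another word with no foreign letter. A \emph{link} is a word which is a proper suffix of one word and a proper prefix of another. We call $v$ \emph{minimal} if no sequence of flips shortens it.

\begin{lemma}\label{lem:minimal}
Let $m\ge2$ and let $v$ end a long thread.
\begin{enumerate}
\item If $|v|=2$, one flip turns $v$ into a leaf.
\item If $v$ is minimal and contains a loop, then $v=a\cdots b\,G\,a\cdots b$, where $a\ne b$ and $G$ consists of all the non-loops. In particular $g\ge1$.
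\item If $v$ is minimal and has no loop, then every run followed by a foreign letter is a suffix of $v$, and every run preceded by one is a prefix of $v$. Hence either $v$ is pendant, or $v=B'GB$, where $B'$ and $B$ are empty or links, $|B|\ne1$, and the letters of $G$ lead to satellites.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v=de$. Since the thread is long, $\bar e$ has a predecessor different from $\bar d$. Flip $e$ backward.

(2) If a non-loop is directly followed by a loop, flipping the loop backward shortens $v$, unless the loop is the first letter $a$ of $v$. Dually, a loop directly followed by a non-loop must be the last letter $b$. This gives the stated form. If $a=b$, the thread ending at $v$ would have length one.

(3) Let the run $Z$ be followed by a foreign letter, and let $B$ be the longest common suffix of $Z$ and $v$. If $B$ is empty, flipping the last letter of $Z$ forward shortens $v$. If $B$ is nonempty and $B\ne Z$, flip the letters of $B$ backward. This preserves $|v|$ and leads to the previous case. So $Z=B$, and the dual statement follows likewise.

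A run which is both a prefix and a suffix of $v$ is $v$ itself. Otherwise there is at most one run of each kind, and all other runs are satellites. If $|B|=1$, the thread ending at $v$ would have length one.
\end{proof}

\section{Genus zero}

\begin{theorem}\label{thm:zero}
Two systems of genus zero with the same labelled face types are equivalent.
\end{theorem}

\subsection{Creating leaves}
\begin{lemma}\label{lem:some leaf}
Let $\Gamma$ have genus zero, at least two words, a long thread and no digon. Then its class contains a system with a leaf.
\end{lemma}
\begin{proof}
Suppose not. Three letters occurring in the same cyclic order in two words span a torus. So links and pendant words have length at most two.

Consider a link $ab$, with words $Wab$ and $abZ$. The closed curve $ab$ separates the letters of $W$ from those of $Z$. Deleting everything on the side of $W$ gives a system $\Delta$ with a cyclic word $v_0=ab$ and a long thread beginning at $abZ$. We call $\Delta$ a \emph{side} of the link; the other side is defined dually. Flips in $\Delta$, and slides of words of length two other than $v_0$, are also moves of the whole system, with $W$ staying in front of $v_0$. Call these moves \emph{allowed}. We also admit $\Delta=\Gamma$, with no word $v_0$.

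We claim that allowed moves create a link of length two in $\Delta$. This gives a contradiction. The case $\Delta=\Gamma$ shows that sides exist in the class, so we can choose a side $\Delta$ with the fewest letters, by duality of the kind above. The two words of the new link end and begin long threads, so neither is $v_0$. Hence it is a link of the whole system, and its side away from $v_0$ is smaller than $\Delta$.

Suppose the claim fails. Take a word $v$ ending a long thread in $\Delta$ and make it as short as possible by allowed moves. It is not pendant, since it is neither a leaf nor cyclic. By Lemma \ref{lem:minimal} it has no loop, and $v=B'G$ with $|B'|\le1$ and $G$ nonempty.

The \emph{span} of a satellite is the shortest factor of $v$ containing its letters. By planarity, spans are nested or disjoint, and the letters of a satellite occur in it and in $v$ in opposite cyclic orders. As there are no leaves or digons, a satellite with minimal span is pendant of length two. If it were not $v_0$, we could slide it off $v$. So $v_0$ exists, and its span lies inside all other spans.

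Suppose that the last letter of $v$ leads to another satellite. Flipping it backward carries it to the front of the span of that satellite. This preserves $|v|$ and brings the letters of $v_0$ closer to the end of $v$. Repeating this, we may assume that $v_0$ is the only satellite. After renaming letters, $v=cab$ and $v_0=ab$.

In the whole system these words are $cab$ and $Wab$. Flipping $\{a,b\}$ backward turns $v$ into a leaf, a contradiction.
\end{proof}

\begin{lemma}\label{lem:given leaf}
Let $g=0$ and $m\ge2$. Let $F$ be a face of type $(\mu,k)$ with $k>\mu\ge1$ and $k\ge3$. Then the class contains a system with a leaf in $F$.
\end{lemma}
\begin{proof}
We use induction on $n$. If $F$ has no long thread, Lemma \ref{lem:double}(2) applies. If there is a digon, undo the doubling, apply induction, and double a letter not belonging to the leaf, using Lemma \ref{lem:lift}. Otherwise Lemma \ref{lem:some leaf} gives a leaf, and we may assume that it lies in another face. If $m\ge3$, remove it, apply induction and attach it again.

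If $m=2$, make the only word $v$ in $F$ minimal. It has no loop. Suppose it is not a leaf, and let $c$ and $e$ be its first and last letters. Flipping $e$ backward does not shorten $v$, so $\bar e$ is preceded by a letter $d$ of $v$. The thread is long, so $d\ne c$. Then $c,d,e$ occur in the same cyclic order in both words, contrary to $g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}
\begin{proof}
We use induction on $n$. By Lemma \ref{lem:lift}, it suffices to undo the same operation in both classes. This is possible if there is a digon, or if Lemma \ref{lem:given leaf} applies. Assume that neither is the case.

Suppose there are two punctures $\Pi,\Pi'$, with $\Pi$ of length at least three. Let a letter $e$ separate $\Pi$ from a different thread or puncture $R$. In $\Gamma\setminus e$ the two merge, and the other steps of $\Pi$ form a nonempty window of consecutive steps. Flips of $e$ move this window through all its positions. So any other step of $R$ can be made a step of $\Pi$. Following a shortest chain of adjacent threads and punctures, we reach a system in which a letter separates $\Pi$ from $\Pi'$. Delete this letter and apply induction.

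Assume now that there is no such pair of punctures. If $m=1$, the dual graph is a tree, and a puncture of length at least three would force two further punctures. So all punctures have length one, and the word is $e_1e_1\cdots e_ne_n$. Flips permute the factors $e_ie_i$ arbitrarily.

Let $m\ge2$. Every face is now a puncture, pure, or of type $(1,2)$. If no puncture has length at least three, all orders are negative, and \eqref{eq:euler} leaves only $\Lambda_1$ and $\Lambda_2$.

Otherwise there is exactly one puncture $\Pi$. Undo the doubling in each cyclic word, and contract the cycle of letters around each pure face. This leaves a plane graph with the single face $\Pi$, hence a tree.

Consider an end node of the tree. If its neighbour is cyclic, move the doubling of the neighbour to another edge; one exists because $\Pi$ is not a digon. The end node with its edge is then a pendant word of length two, or a pure cycle attached by a bridge. Slides, or flips of the bridge, move it to any corner of the rest of the tree.

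Fix a root, and move the other end nodes to it one at a time. We reach a star whose rays lie in one corner of the root, in any prescribed order. By Lemma \ref{lem:double}(3) and the rotational symmetry of a pure cycle, its class depends only on the face types.
\end{proof}

\section{Genus one}

Throughout Subsections 7.1--7.3, $g=1$ and $f\le2$, so that $\kappa\le3$.

\begin{theorem}\label{thm:one}
Two such systems with the same labelled face types and the same $\rho$ are equivalent.
\end{theorem}

\subsection{Classes without leaves}
Call a class \emph{leafless} if none of its systems has a leaf.

\begin{lemma}\label{lem:leafless}
A leafless class without digons contains one of the following:
\begin{enumerate}
\item[(i)] a system with a pure face and a puncture;
\item[(ii)] a system with one word;
\item[(iii)] a bipartite system with two words;
\item[(iv)] a necklace;
\item[(v)] a pure cycle with a pendant word of length three hanging in its puncture.
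\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (ii) and (iii) do not occur. By Lemma \ref{lem:double}(2), threads of length two belong to cyclic words. By Lemma \ref{lem:minimal}(1) and its dual, a word of length two is therefore pendant or a \emph{chain word}. The latter means that its first letter is last, and its last letter is first, in their other words.

If there is no long thread, every face other than a puncture has negative order, and \eqref{eq:euler} gives (i). Otherwise choose a shortest word $v$ among all words in the class which begin or end a long thread. By duality we assume that it ends one. Then $v$ is minimal and $|v|\ge3$.

\emph{Step 1: $v$ has no loop.} Otherwise $v=a\cdots bGa\cdots b$ by Lemma \ref{lem:minimal}(2). Suppose that a letter of $G$ is followed by a foreign letter in its other word. Flipping it forward either shortens $v$ or puts it directly behind the first $a$, contrary to Lemma \ref{lem:minimal}(2). Together with the dual argument, this shows that all other words are satellites. Deleting $a$ and $b$ leaves at most one cycle, so there is a single satellite, of length two. It is pendant, as there is no digon. Sliding it backward puts $G$ in front of the last $b$, again contrary to Lemma \ref{lem:minimal}(2).

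\emph{Step 2: $v$ has no satellite.} A satellite $z$ is shorter than $v$, since (iii) is excluded. So the thread beginning at $z$ is not long. It does not have length one, for then it would end at $v$. Hence $z$ is cyclic.

Suppose $|z|\ge3$. After undoing the doubling, choose a letter $e$ of $z$ which is adjacent in $v$ to a letter not in $z$. Move the doubling to another letter, and flip $e$ towards that neighbour. This shortens $z$ and preserves $|v|$. So we may assume that $z$ is pendant of length two. Sliding it off $v$ gives a contradiction.

\emph{Step 3: $v$ is pendant.} Deleting $v$ and its letters gives a system $\Gamma_0$ with $\kappa-|v|+1\le1$ cycles. It has no leaf, since we could slide $v$ off such a leaf. So $\Gamma_0$ is a cycle and $v=b_1b_2b_3$. If $v$ hangs in a puncture of $\Gamma_0$, we are in case (v).

Otherwise slide $v$ to the second gap of its thread. If $\Gamma_0$ has at least two words, a word of length two now begins a long thread, which is impossible. If $\Gamma_0$ is the word $ee$, it has become $eeb_1b_2b_3$. Flipping $e$ forward twice gives $b_1b_2eeb_3$ and restores $v$. This contradicts Lemma \ref{lem:minimal}(3).

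\emph{Step 4: $v=B'B$ for two links.} Here $|B|\ge2$. Let $B$ be a prefix of $z$ and $B'$ a suffix of $y$. Let $R$ be the graph left after deleting $v$ and its letters. Only $y$ and $z$ can be leaves of $R$. If $R$ were disconnected, both components would contain a cycle, forcing $|v|=3$ and $g=0$. So $R$ is connected, with $\kappa-|v|+1$ cycles. If it is a tree, it is a path from $z$ to $y$ through chain words, and we are in case (iv).

It remains to treat the case where $v=cab$ and $R$ has one cycle. Suppose that $z\ne y$ is a leaf of $R$. Its letter in $R$ is first in its other word, since otherwise a backward flip would shorten $z$ to length two, although $z$ begins a long thread. Remove $z$ from $R$ and let that other word take its place. Continue at both ends as long as they are distinct and one of them is a leaf; all further words removed are chain words. We obtain a subgraph $R^*$ with words $z^*$ and $y^*$, joined to $v$ by chains of links.

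If $z^*\ne y^*$, then $R^*$ is a cycle whose other words are chain words. A path through chain words must leave $z^*$ by its last letter and enter $y^*$ by its first. So at most one of the two paths from $z^*$ to $y^*$ has interior words. If neither has, we have a necklace, as there is no digon. Otherwise we have a necklace $N(2,1^t)$ with one extra letter, which joins two middle gaps at least two steps apart.

If $z^*=y^*$, then $R^*$ hangs in a middle gap of a necklace $N(2,1^t)$. Its letters at $z^*$ are neither first nor last, so they do not lead to chain words. Hence $R^*$ is a loop $xx$, a pendant word of length two, or a bridge to a word $u$ of length three on the cycle. In the last case the cycle is pure and the bridge is the middle letter of $u$. Indeed, otherwise the cycle is a loop $xx$ or a pendant word, and moving it off $u$ creates a leaf.

In all these remaining cases, an extra piece lies in the thread of $N(2,1^t)$ beginning at $z$. This thread visits $v$ after one step, and then runs through the middle gaps from $z$ onwards. Move the piece backward, by flips or slides, until it reaches the initial gap of $z$. For the extra letter, stop when its earlier occurrence does so. Then $v=cab$ again, but its run $ab$ is preceded by a foreign letter. This contradicts Lemma \ref{lem:minimal}(3).
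\end{proof}

\subsection{The invariants of leafless classes}
If $f=2$, name the faces $F_+$ and $F_-$ so that their orders are $p$ and $-p$, with $p\ge0$. Let $\boldsymbol\mu=(\mu_+,\mu_-)$ record their numbers of threads. Put $q_1=0$, $q_2=1$, and $q_p=p-2$ for $p\ge3$.

\begin{lemma}\label{lem:table}
For $f=1$, a leafless class is determined by $\rho$. For $f=2$, it is determined by $(p,\rho,\boldsymbol\mu)$, and only the following values occur:
\[\begin{array}{l|l}
0<\rho<p&\boldsymbol\mu=(0,q_p)\\
\rho=p>0&\boldsymbol\mu=(0,p)\text{ or }(1,q_p)\\
p=0,\ \rho>0&\mu_++\mu_-=\rho\\
p=0,\ \rho=0&\mu_++\mu_-=2.
\end{array}\]
\end{lemma}
\begin{proof}
We go through Lemma \ref{lem:leafless}. Note that three letters in the same order in two words give two curves which meet once and have winding number zero. In that case $\rho=p$.

(v) If the cycle has $t$ letters, then $\rho=p=t+2$ and $\boldsymbol\mu=(1,t)$.

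(iv) By Lemma \ref{lem:faces} there are three families:
\begin{itemize}
\item $N(2,1^t)$, with $f=1$ and $\rho=t+1$;
\item $N(2,1^s,2,1^t)$, with $p=0$, $\rho=s+t+2$ and $\boldsymbol\mu=(s+1,t+1)$;
\item $N(3,1^{p-1})$, with $\rho=p$ and $\boldsymbol\mu=(0,p)$.
\end{itemize}

(iii) Here $n=3$ or $4$. If no face has length two, inspection of the cyclic orders shows that the words are rotations of each other. This gives a necklace, or $\Lambda_3$ with $f=1$ and $\rho=0$, or $\Lambda_4$ with $p=\rho=0$ and $\boldsymbol\mu=(1,1)$. A face of type $(2,2)$ falls under (i). A face of type $(1,2)$ gives one class, by Lemma \ref{lem:double}(3), with $p=\rho=2$ and $\boldsymbol\mu=(1,1)$.

(ii) Here $n\le3$ and $\rho=1$. Apart from $N(2)$ and $N(3)$, the word has a face of length at most two and arises from the cyclically read word $abab$ by inserting one letter. A face of type $(1,1)$ falls under (i). A face of type $(1,2)$ gives one class, with $p=2$ and $\boldsymbol\mu=(0,1)$. A puncture of length one gives one class, since its loop can be flipped through all gaps of $abab$; here $p=1$ and $\boldsymbol\mu=(1,0)$.

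(i) The pure face has $p-2$ letters, and $\boldsymbol\mu=(0,p-2)$. There are two further letters $x,y$. The puncture reads
\[x\,\ast^{s_1}\,y\,\ast^{s_2}\,x\,\ast^{s_3}\,y\,\ast^{s_4},\qquad s_1+s_2+s_3+s_4=p-2,\]
where $\ast$ stands for a letter of the pure face. These numbers determine the system. Put $\alpha=s_1+s_2+1$ and $\beta=s_2+s_3+1$. These are the winding numbers of the curves dual to $x$ and $y$, so $\rho=\gcd(\alpha,\beta,p)<p$.

Flipping $x$ forward rotates both $\ast^{s_1}y\,\ast^{s_2}$ and $\ast^{s_3}y\,\ast^{s_4}$ by one place. If $s_1,s_3>0$, this preserves $(\alpha,\beta)$, and such flips connect all systems with given $(\alpha,\beta)$. If $\beta>\alpha$, we reach $s_1=0<s_3$, and one more flip gives $(\alpha,\beta-\alpha)$. Likewise, if $\alpha>\beta$, backward flips of $y$ give $(\alpha-\beta,\beta)$. Euclid's algorithm leads to $(d,d)$, where $d=\gcd(\alpha,\beta)$. Reading the puncture from the first $y$ changes this to $(d,p-d)$, and Euclid's algorithm now leads to $(\rho,\rho)$.

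Finally, a leafless class with a digon is the doubling of a leafless class with $f=1$. By Lemma \ref{lem:lift}, this accounts for the entries with $p=0$ and $\mu_+\mu_-=0$. Whenever the two faces of a listed system have the same type, an automorphism exchanges them. So the labelling causes no ambiguity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
\begin{lemma}\label{lem:exchange}
Let $\Gamma$ be $N(3,1^{p-1})$, $N(2,1^s,2,1^t)$, $\Lambda_4$, or a doubling of $N(2)$. Let $F$ be a face which is not a puncture, and $F'$ the other face. After a leaf is attached in $F'$, the class contains a system with a leaf in $F$.
\end{lemma}
\begin{proof}
If $m\ge2$, there is a word $v$ in $F$, of length at most four, which ends a long thread and whose last two letters $ab$ form a factor of another word. In that word, the gap in front of $a$ belongs to $F'$. Attach the leaf there and flip $\{a,b\}$ backward. Now $|v|\le2$.

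If $m=1$, we may take the word $v$ to be $abcabc$ or $axbxab$. The gap behind the first $a$ belongs to $F'$. Attach the leaf there, flip $a$ forward, and then flip all loops backward. Now $|v|=2$.

In both cases $v$ still ends a long thread, so Lemma \ref{lem:minimal}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Removing a leaf changes neither $\rho$ nor the orders. By Lemma \ref{lem:lift}, every class arises from a leafless class by attaching leaves, and it is determined by that class and the number of leaves in each face. By Lemma \ref{lem:table}, this proves the theorem if $f=1$ or $0<\rho<p$.

Let $\rho=p>0$. Attach a leaf to $N(3,1^{p-1})$ in $F_+$, and use Lemma \ref{lem:exchange} to remove one from $F_-$. The result has $\boldsymbol\mu=(1,p-1)$, so it arises from the leafless class with $\boldsymbol\mu=(1,q_p)$. Thus the two leafless classes give the same class as soon as $\boldsymbol\mu\ge(1,p)$. This inequality holds whenever a given $\boldsymbol\mu$ can be reached from both.

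Let $p=0$. Of two neighbouring leafless classes, with values $(i,j)$ and $(i-1,j+1)$, one contains a system from Lemma \ref{lem:exchange}. That lemma and Lemma \ref{lem:table} show that the two give the same class for $\boldsymbol\mu=(i,j+1)$. The leafless classes from which a given $\boldsymbol\mu$ can be reached form a chain of such neighbours, so they all give the same class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
If (b) holds, Proposition \ref{prop:APS} and Theorems \ref{thm:zero} and \ref{thm:one} give (a). If (b) fails, Theorems \ref{thm:unique} and \ref{thm:negative} give a counterexample of finite global dimension. By \eqref{eq:euler}, $\kappa\le3$ implies (b), while each $\kappa\ge4$ occurs with $g=2$.
\end{proof}

\subsection{Remark on the remaining cases}
The smallest counterexamples have four simple modules. Indeed, $n\le3$ implies $\kappa\le3$. On the other hand, the one-word systems $N(4)=abcdabcd$ and $ababcdcd$ both have genus two and one face. Their algebras are derived equivalent by Proposition \ref{prop:APS}, and they are not isomorphic, since their quivers differ. By Theorem \ref{thm:unique} they are not tilting-cotilting equivalent.

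The number of classes is already unbounded for four cycles. For odd $m$, there are $m$ necklaces of genus two with $m$ blocks of which exactly one is even, and they are all derived equivalent. We do not classify all tilting-cotilting classes on the surfaces where (b) fails.

\end{document}
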